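# Optimal Stability of Quasicontinuum Approximations in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atomistic-to-continuum coupling can predict the load at which a crystal fails only if its interface does not fail first. In one dimension there are consistent couplings that are stable exactly when the atomistic model is. We determine how much of this survives in higher dimensions.

For every finite-range many-body potential on a Bravais lattice and every atomistic region, we construct a conservative coupling without ghost forces. If its interface has width $w$, its stability constant is at least the atomistic one minus $O(w^{-2})$. When the instability is nondegenerate and is approached transversally, a fixed width gives no loss in the critical strain. In the other direction, we prove that no smooth local coupling is universally stable in dimension two or higher, and that for vector-valued deformations no local coupling of bounded stiffness improves on the rate $w^{-2}$.

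## 1. Introduction

Defects nucleate and move when a loaded lattice loses stability. A quasicontinuum (QC) approximation replaces the atomistic energy by the Cauchy–Born energy in most of the crystal, and the resulting interface may carry unstable modes of its own. Dobson, Luskin and Ortner [3] therefore proposed to judge a coupling by its critical strain. For a chain with second-neighbour pair interactions, they proved that the quasi-nonlocal coupling reproduces the atomistic critical strain, up to a finite-size error. They also showed, by asymptotics and computation, that the original energy-based coupling (QCE) does not.

The one-dimensional theory has since been completed. Li and Luskin [5] treated finite-range pair interactions. Van Koten and Luskin [13] showed that blending over $w$ atoms reduces the critical strain error of QCE to $O(w^{-2})$. Ortner, Shapeev and Zhang [8] constructed a coupling for many-body chains that is *universally stable*: for every potential and every strain, it is stable precisely when the atomistic model is.

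In higher dimensions even consistency is a difficulty. Couplings without ghost forces are known for pair potentials [7, 12] and for nearest-neighbour many-body potentials on the triangular lattice [9]. For longer-range many-body potentials, Ortner and Zhang [10] solve the consistency equations numerically, and in [11] they list a general construction as an open problem.

The closest work on stability is again [8]. It shows, for a scalar model with a flat interface in two dimensions, that no member of a class of geometric reconstruction schemes is universally stable. It also shows that a strain gradient penalty restores stability for certain interactions, at a cost that grows near a bifurcation. Li, Ortner, Shapeev and Van Koten [6] prove that sufficiently wide blended methods are stable at strongly stable atomistic equilibria, including ones with defects. Those methods either have ghost forces or are not conservative.

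We give a general consistent coupling, prove a stability estimate for it that is uniform up to the instability, and show that the estimate is optimal among all local couplings. We borrow the comparison with a Cauchy–Born Hessian plus strain gradient terms from [3], and the penalty from [8]. Our removal of the ghost forces is related to the renormalisation in [11], which cancels them at one chosen state; here they cancel at all homogeneous states at once.

Section 2 defines the models and Section 3 states the results. Section 4 proves the stability estimate, Section 5 treats the critical strain, and Section 6 proves the impossibility results.

## 2. The atomistic and coupled models

### 2.1. The atomistic model

Deformations are maps $y:\mathbb Z^d\to\mathbb R^m$, and $y_F(\ell)=F\ell$ for $F\in\mathbb R^{m\times d}$. We write
$$D_\rho y(\ell)=y(\ell+\rho)-y(\ell),\qquad D_j=D_{e_j},\qquad \delta_j=\tfrac12(D_{e_j}-D_{-e_j}).$$
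The array of all differences $D_{j_1}\cdots D_{j_n}y$ is $D^ny$, and $\delta^ny$ is defined likewise. The $\ell^2$ norms on $\mathbb Z^d$ and on a subset $I$ are $\|\cdot\|$ and $\|\cdot\|_I$.

We use the following fact repeatedly. It follows by expanding a Laurent polynomial about $(1,\dots,1)$.

**(P)** *A finite difference operator that annihilates polynomials of degree less than $n$ is a linear combination of translates of $n$th differences.*

Fix a finite set $\mathcal R=-\mathcal R\subset\mathbb Z^d\setminus\{0\}$, enlarged if necessary to contain $\{0,1\}^d\setminus\{0\}$. Let $V\in C^3((\mathbb R^m)^{\mathcal R})$ have the usual point symmetry of a Bravais lattice,
$$V\big((g_\rho)_\rho\big)=V\big((-g_{-\rho})_\rho\big).$$
The atomistic energy is
$$\mathcal E_{\rm a}=\sum_\ell E^a_\ell,\qquad E^a_\ell(y)=V\big((D_\rho y(\ell))_{\rho\in\mathcal R}\big).$$
Such sums are formal, but their variations along finitely supported displacements are well defined. Only the values of $V$ near the stencils $F\mathcal R=(F\rho)_\rho$ under consideration will matter.

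### 2.2. The local QC approximation

The Cauchy–Born density is $W(F)=V(F\mathcal R)$. The hyperplanes $x_i\in\mathbb Z$ and $x_i-x_j\in\mathbb Z$ triangulate $\mathbb R^d$, and we identify lattice functions with their piecewise affine interpolants. Every simplex has one edge in each coordinate direction, so $\int|\nabla u|^2=\|Du\|^2$.

Let $E^c_\ell(y)$ be the average of $W(\nabla y)$ over the simplices containing $\ell$. Then $\sum_\ell E^c_\ell=\int W(\nabla y)$. Moreover, $E^c_\ell$ is given by a point symmetric site potential $V^c$ with $V^c(F\mathcal R)=W(F)$.

### 2.3. The flux-corrected coupling

Let $\Omega\subset\mathbb Z^d$ be an arbitrary atomistic region, with indicator function $\chi$. Let $I_w$ be the set of sites within distance $w$ of both $\Omega$ and its complement.

By (P), we can fix finite difference operators $P_{\rho j}$ that annihilate affine functions and satisfy
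$$\tfrac12(D_\rho-D_{-\rho})-\sum_j\rho_j\delta_j=\sum_jD_jP_{\rho j},\tag{1}$$
because the left side annihilates quadratics. These operators do not depend on $V$ or $\Omega$. With $Z=V-V^c$, define the fluxes
$$J_{\ell,j}(y)=Z\Big(\big(\delta y(\ell)\rho+P_{\rho j}y(\ell)\big)_{\rho\in\mathcal R}\Big).$$
For $w\ge1$ and $\kappa\ge0$, the coupled energy is
$$\mathcal E_{\rm qc}(y)=\sum_{\ell\in\Omega}E^a_\ell(y)+\sum_{\ell\notin\Omega}E^c_\ell(y)+\sum_{\ell,j}\big(\chi(\ell)-\chi(\ell-e_j)\big)J_{\ell,j}(y)+\frac\kappa2\|D^2y\|_{I_w}^2.\tag{2}$$
The first two sums are the QCE energy. The third has one term for each nearest-neighbour bond cut by the interface. Summation by parts gives
$$\mathcal E_{\rm qc}=\sum_\ell E^c_\ell+\sum_{\ell\in\Omega}R_\ell+\frac\kappa2\|D^2y\|^2_{I_w},\qquad R_\ell=E^a_\ell-E^c_\ell-\sum_j(J_{\ell+e_j,j}-J_{\ell,j}).\tag{3}$$

**Lemma 1.** *For every $F$, we have $J_{\ell,j}(y_F)=0$ and $R_\ell'(y_F)=0$. In particular $\mathcal E_{\rm qc}'(y_F)=0$. The Hessian $r_\ell=R_\ell''(y_F)$ has the form*
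$$r_\ell[u]=\mathsf r\,Xu(\ell)\cdot Xu(\ell),$$
*where $Xu$ is a fixed finite list of translates of $D^2u$, and the symmetric matrix $\mathsf r$ depends linearly on $\nabla^2V(F\mathcal R)$.*

*Proof.* We have $Z(F\mathcal R)=0$ for all $F$, so $J_{\ell,j}(y_F)=0$. Put $Z_\rho=\partial_\rho Z(F\mathcal R)$. Differentiation in $F$ gives $\sum_\rho Z_\rho\cdot S\rho=0$ for every matrix $S$, and point symmetry gives $Z_{-\rho}=-Z_\rho$. Hence, by (1),
$$R_\ell'(y_F)[u]=\sum_\rho Z_\rho\cdot\Big(\tfrac12(D_\rho-D_{-\rho})u-\sum_jD_jP_{\rho j}u\Big)(\ell)=\sum_\rho Z_\rho\cdot\delta u(\ell)\rho=0.$$
Since $y_F$ is critical for $\int W(\nabla y)$, (3) gives $\mathcal E_{\rm qc}'(y_F)=0$.

Thus $R_\ell'$ vanishes at every affine map. Differentiating along affine maps shows that they lie in the kernel of $r_\ell$, and (P) gives the stated form. Linearity holds because every argument of $V$ in $R_\ell$ is linear in $y$ and equals $F\mathcal R$ at $y_F$. ∎

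## 3. Stability of the couplings: summary

For an energy $\mathcal E$, define the stability constant
$$\gamma(F)=\inf\big\{\mathcal E''(y_F)[u,u]:\ u\text{ finitely supported},\ \|Du\|=1\big\}.$$
We write $\gamma_{\rm a}$ and $\gamma_{\rm qc}$ for the constants of $\mathcal E_{\rm a}$ and $\mathcal E_{\rm qc}$.

As observed in [8], translating a test function into the atomistic region gives
$$\gamma_{\rm qc}(F)\le\gamma_{\rm a}(F)+\epsilon\quad\text{once $\Omega$ contains a sufficiently large cube},\tag{4}$$
for any given $\epsilon>0$. The issue is the opposite inequality.

**Theorem 2.** *There is $C_0=C_0(d,m,\mathcal R)$ with the following property. Let $V$, $F$, $\Omega$ and $w\ge1$ be arbitrary, and put $M=|\nabla^2V(F\mathcal R)|$. If $\kappa\ge C_0M$, then*
$$\gamma_{\rm qc}(F)\ge\gamma_{\rm a}(F)-C_0Mw^{-2}.$$

To state when the loss disappears, we use Fourier symbols. For a Hermitian matrix symbol $B(k)$, write
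$$B[u]=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\hat u^*B\hat u\,dk.$$
The symbol of the negative lattice Laplacian $-\Delta$ is $\omega(k)=4\sum_j\sin^2(k_j/2)$, and $\omega^n[u]=\|D^nu\|^2$.

Let $H^a$ and $H^c$ be the symbols of the atomistic and local QC Hessians at $y_F$. By point symmetry they are real, symmetric and even. Therefore
$$H^s(k)=A(k)+A_4^s(k)+O(M|k|^6)\qquad\text{for all }k\in\mathbb R^d,\ s\in\{a,c\}.\tag{5}$$
Here $A_4^s$ is homogeneous of degree four, and $A$ is the acoustic tensor: $a\cdot A(k)a=W''(F)[a\otimes k,a\otimes k]$.

**Definition 3.** A strain $F$ with $\gamma_{\rm a}(F)=0$ is *nondegenerate* if the following hold for some $c>0$.

1. $H^a(k)\ge c|k|^4$ near $k=0$, and $H^a$ is singular at only finitely many points of $[-\pi,\pi]^d$.
2. Either $A(k)>0$ for all $k\ne0$, or there are unit vectors $a_0,k_0$ with $A(k_0)a_0=0$ and $a\cdot A(k)a\ge c|\Pi(a\otimes k)|^2$ for all $a,k$. Here $\Pi$ is the orthogonal projection onto $(a_0\otimes k_0)^\perp$.

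This covers finitely many soft phonons, and a single soft elastic mode with positive dispersion. The fracture instability of [3], where $H^a=-\phi''_{2F}\,\omega^2$, is nondegenerate when $\phi''_{2F}<0$.

**Theorem 4.** *Let $F(t)$, $0\le t\le t_*$, be a $C^1$ loading path with $\gamma_{\rm a}(F(t))\ge c_*(t_*-t)$ for some $c_*>0$. Suppose that $\gamma_{\rm a}(F(t_*))=0$ and that $F(t_*)$ is nondegenerate. Then there are $\kappa_0,w_0$ such that, for all $\kappa\ge\kappa_0$, $w\ge w_0$ and all $\Omega$,*
$$\gamma_{\rm qc}(F(t))\ge\tfrac12c_*(t_*-t)\qquad(0\le t\le t_*).$$

By (4), the two critical loads coincide if $\Omega$ contains arbitrarily large cubes.

Our negative results concern a flat interface and allow the interface energy to be tailored to the potential in any way.

**Definition 5.** Let $d\ge2$. A *local coupling* for $V$ of width $w\ge1$, range $r_{\rm cut}$ and stiffness $\kappa\ge1$ is an energy $\sum_\ell E_\ell$ with $E_\ell=E^a_\ell$ for $\ell_2<-w$, with $E_\ell=E^c_\ell$ for $\ell_2>w$, and with
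$$E_\ell(y)=V_{\ell_2}\big((D_\rho y(\ell))_{|\rho|\le r_{\rm cut}}\big)\qquad\text{for }|\ell_2|\le w.$$
The $V_j$ are $C^2$ functions that pass the energy patch test $V_j((F\rho)_\rho)=W(F)$ and satisfy $|\nabla^2V_j((F\rho)_\rho)|\le\kappa$ for $|F|\le1$. We denote the stability constant by $\gamma_{\rm ac}$.

Absence of ghost forces is not required here. The energy (2) with $\Omega=\{\ell_2\le0\}$ is a local coupling whose range and stiffness are bounded independently of $w$.

**Theorem 6.** *There is $c=c(d,m,r_{\rm cut})>0$ for which the following hold.*

*(a) Let $d,m\ge2$. There are polynomial potentials $V_\gamma$, $0<\gamma\le1$, of fixed range and degree and with uniformly bounded coefficients, such that $\gamma_{\rm a}(F)=\gamma$ for all $F$. If $\gamma\le c(\kappa w)^{-2}$, every local coupling for $V_\gamma$ has $\gamma_{\rm ac}(F)<0$ for some $|F|\le1$.*

*(b) Let $d\ge3$ and $m\ge2$. There are a polynomial potential and an affine path $F(t)$, $0\le t\le1$, with $\gamma_{\rm a}(F(t))\ge2(1-t)$ and $\gamma_{\rm a}(F(1))=0$, such that every local coupling has $\gamma_{\rm ac}(F(t))<0$ whenever $1-t\le c(\kappa w)^{-2}$.*

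*(c) Let $d\ge2$ and $m\ge1$. There is a polynomial potential such that every local coupling with $V_j\in C^4$ has $\gamma_{\rm ac}(F)<0<\gamma_{\rm a}(F)$ for some $F$.*

Part (a) shows that the rate in Theorem 2 is optimal. Part (b) shows that nondegeneracy cannot be dropped from Theorem 4, whichever coupling is used. Part (c) shows that smooth, local, universally stable couplings exist only in one dimension.

## 4. Sharp stability analysis of the flux-corrected coupling

By (3), the Hessian of $\mathcal E_{\rm qc}$ at $y_F$ is $Q[u]+\kappa\|D^2u\|_{I_w}^2$, where
$$Q[u]=H^c[u]+\sum_{\ell\in\Omega}r_\ell[u],\qquad\sum_{\ell\in\mathbb Z^d}r_\ell[u]=(H^a-H^c)[u].\tag{6}$$
These forms extend continuously to $\ell^2$.

### 4.1. Reduction to nonnegative symbols

The case $M=0$ is trivial, so by scaling we assume $M=1$. In this section, constants depend only on $d,m,\mathcal R$.

We have $H^a\ge\gamma_{\rm a}\omega$. Letting $k\to0$ gives the classical inequality $A(k)\ge\gamma_{\rm a}|k|^2$ (see [4]). Plancherel's theorem on $\mathbb R^d$, applied to the interpolant, then gives $H^c\ge\gamma_{\rm a}\omega$.

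Subtract $\gamma_{\rm a}\omega$ from $H^a$, $H^c$ and $Q$, and keep the same notation. Since $|\gamma_{\rm a}|\le C$, both (5) and (6) remain valid, now with $H^a,H^c,A\ge0$. It suffices to prove
$$Q[u]\ge-C\mathcal N,\qquad\mathcal N=\|D^2u\|_{I_w}^2+w^{-2}\|Du\|^2.\tag{7}$$
Since $|Q[u]|\le C\|Du\|^2$, we may assume that $w$ is large.

Define
$$q_j(k)=\tfrac16(8\sin k_j-\sin2k_j),\qquad G(k)=A(q(k))\ge0,\qquad B^s=H^s-G.$$
Since $q(k)=k+O(|k|^5)$, we have $G=A+O(|k|^6)$ and $B^s=A_4^s+O(|k|^6)$.

Stability at shorter wavelengths controls $B^s$. Indeed, for $0<\mu\le1$, (5) gives
$$0\le\mu^2H^s(\mu^{-1/2}k)=\mu A(k)+A_4^s(k)+O(\mu^{-1}|k|^6).$$
Hence $B^s\ge-\mu G-C\mu^{-1}\omega^3$ on $[-\pi,\pi]^d$. Choosing $\mu=\min(1,w^2\omega^2/32)$ at each $k\neq0$, we obtain
$$B^s\ge-\tfrac1{32}w^2\omega^2G-Cw^{-2}\omega-C\omega^3.\tag{8}$$

### 4.2. Localisation in space

Let $\theta\in[0,1]$ be the average of $\chi$ against a smooth bump of radius $w/4$. Put $\phi_a=\sin(\pi\theta/2)$ and $\phi_c=\cos(\pi\theta/2)$. Then $\phi_a^2+\phi_c^2=1$ and $\theta=\phi_a=\chi$ outside $I_{w/4}$. For $n\le3$, the $n$th differences of $\theta$ and $\phi_s$ are $O(w^{-n})$. Set
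$$N(f)=\|D^2f\|^2_{I_{w/2}}+w^{-2}\|Df\|^2+w^{-4}\|f\|^2.$$

**Lemma 7.** *For every $f\in\ell^2$,*
$$Q[f]\ge-CN(f)-Cw^{-2}\|f\|^2_{I_{w/2}}.\tag{9}$$
*If $\hat f$ is supported in $|k|\le2w^{-1/2}$, then*
$$Q[f]\ge-CN(f).\tag{10}$$

*Proof.* By (P), $B^c$ is a combination of translates of fourth differences. Summing by parts twice, we write $B^c[f]=\sum_\ell b_\ell[f]$, where the $b_\ell$ are translates of one quadratic form in second differences. Then
$$B^a[f]=\sum_\ell(b_\ell+r_\ell)[f],\qquad Q[f]=G[f]+\sum_\ell(b_\ell+\chi(\ell)r_\ell)[f].$$
Compare the last sum with $B^a[\phi_af]+B^c[\phi_cf]$, site by site. The terms agree outside $I_{w/3}$. By the discrete product rule, the terms inside $I_{w/3}$ sum to $O(N(f))$. Thus
$$Q[f]\ge G[f]+\sum_sB^s[\phi_sf]-CN(f).\tag{11}$$

Next we use the IMS localisation argument [2]. The kernel of $G$ has bounded range, and
$$1-\sum_s\phi_s(x)\phi_s(x')=\tfrac12\sum_s|\phi_s(x)-\phi_s(x')|^2.$$
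Consequently
$$\Big|G[f]-\sum_sG[\phi_sf]\Big|\le Cw^{-2}\|f\|^2_{I_{w/2}}.\tag{12}$$
Since $G+B^s=H^s\ge0$, inequalities (11) and (12) give (9).

Now suppose that $\hat f$ is supported in $|k|\le2w^{-1/2}$. On this set $w^2\omega^2\le16$, so $\|D^3f\|\le4w^{-1}\|Df\|$. The product rule gives
$$w^{-2}\|D(\phi_sf)\|^2+\|D^3(\phi_sf)\|^2\le CN(f).$$
It also gives $w^2\|D[\Delta,\phi_s]f\|^2\le CN(f)$. Indeed, $D[\Delta,\phi_s]f$ consists of shifted products of the types $D\phi_s\,D^2f$, $D^2\phi_s\,Df$ and $D^3\phi_s\,f$, all supported in $I_{w/3}$.

Using $G\ge0$, and applying (12) to $\Delta f$, we find
$$\frac{w^2}{32}\sum_sG[\Delta(\phi_sf)]\le\frac{w^2}{16}\sum_sG[\phi_s\Delta f]+CN(f)\le\frac{w^2}{16}G[\Delta f]+CN(f)\le G[f]+CN(f).$$
Hence (8) yields $\sum_sB^s[\phi_sf]\ge-G[f]-CN(f)$, and (10) follows from (11). ∎

### 4.3. Localisation in frequency

*Proof of Theorem 2.* Write $u=u_0+v$, where $\hat u_0$ is the restriction of $\hat u$ to $|k|\le1/w$. Then
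$$w\|D^2u_0\|+w^2\|D^3u_0\|+w^{-1}\|v\|\le C\|Du\|,\qquad\|D^2v\|^2_{I_w}\le C\mathcal N,$$
and $H^c[u]\ge H^c[v]$.

The remaining part of $Q[u]-Q[v]$ is $\sum_\ell\chi(\ell)r_\ell[u_0,u+v]$. Replacing $\chi$ by $\theta$ changes it by at most
$$C\|D^2u_0\|\,\|D^2(u+v)\|_{I_{w/2}}\le C\mathcal N.$$
After this replacement, one summation by parts bounds it by
$$C\big(w^{-1}\|D^2u_0\|+\|D^3u_0\|\big)\|D(u+v)\|\le C\mathcal N.$$
Therefore
$$Q[u]\ge Q[v]-C\mathcal N.\tag{13}$$

Fix a smooth even function $\xi$ with $\xi=0$ for $|k|\le1$ and $\xi=\pi/2$ for $|k|\ge2$. Consider the multipliers
$$T_1=\cos\xi(\sqrt w\,k),\qquad T_2=\sin\xi(\sqrt w\,k),\qquad T_3=T_2/(w\omega).$$
They are smooth on the torus, with derivatives of order $n\ge0$ bounded by $C_nw^{n/2}$. Their kernels are therefore bounded by $C_nw^{n/2}|x|^{-n}$. Taking $n=2d+4$ shows that each $T_i$ is the sum of a convolution of range $w/8$ and norm at most $C$, and an operator of norm at most $Cw^{-2}$. In particular,
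$$\|T_ig\|_{I_{w/2}}\le C\|g\|_{I_w}+Cw^{-2}\|g\|.$$
Since $w^{-1}T_2v=-T_3\Delta v$, it follows that
$$N(T_1v)+N(T_2v)+w^{-2}\|T_2v\|^2_{I_{w/2}}\le C\mathcal N.$$
Applying (10) to $T_1v$ and (9) to $T_2v$ gives
$$Q[T_1v]+Q[T_2v]\ge-C\mathcal N.\tag{14}$$

Finally, $T_1^2+T_2^2=1$, so the $H^c$ terms cancel in
$$Q[v]-Q[T_1v]-Q[T_2v]=\sum_{i=1}^2\big\langle\mathsf r[\chi,T_i]T_iXv,Xv\big\rangle.$$
Up to an operator of norm $Cw^{-2}$, the commutator $[\chi,T_i]$ is a bounded operator whose kernel is supported in $I_{w/8}\times I_{w/8}$. The right side is therefore $O(\mathcal N)$. Together with (13) and (14), this proves (7). ∎

## 5. Prediction of the critical strain

We first show that the coupled Hessian is nonnegative at a nondegenerate critical strain. There $H^a,H^c\ge0$ without any subtraction. Constants may now depend on the potential and the strain, but not on $\Omega$. The following long-wave estimate is proved in the Appendix.

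**Lemma 8.** *At a nondegenerate critical strain there are $c,C,r_0>0$ and a symbol $K$, with $K\ge0$ near $k=0$ and $K\ge-CH^c$ everywhere, such that*
$$Q[f]\ge K[f]+\sum_{\ell\in\Omega}\Big(c|D^2f(\ell)|^2-C\sum_{|x|\le r_0}|D^3f(\ell+x)|^2\Big).$$

**Proposition 9.** *At a nondegenerate critical strain there are $\kappa_1,w_1$ such that $Q[u]+\kappa_1\|D^2u\|^2_{I_{w_1}}\ge0$ for all $u$ and $\Omega$.*

*Proof.* Let $k_1,\dots,k_J$ be the nonzero points at which $H^a$ is singular, and put
$$p=\prod_{i=1}^J\big(1-\omega^2/\omega(k_i)^2\big)^{n_0}.$$
By the Łojasiewicz inequality, a nonnegative analytic function is bounded below near an isolated zero by a multiple of a power of the distance to it. Apply this to $\det H^a$ at the $k_i$, and use Definition 3 near the origin. For large $n_0$ and small $c_0>0$, the symbol $h=c_0\omega^2p^2$ then satisfies
$$0\le h\le1,\qquad H^a\ge h\,(1+H^c).\tag{15}$$

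Set $\nu=p\,(1-\omega^2/(16d^2))^n$. For large $n$ we have $|\nu|\le1$, so $\sigma=(1-\nu^2)/\omega^2$ is a nonnegative trigonometric polynomial. Outside any fixed neighbourhood of the origin, $\nu^2\le\epsilon_nh$ with $\epsilon_n\to0$.

Write $\approx$ and $\succeq$ for relations that hold up to $C_n\|D^2u\|^2_{I_{C_n}}$. In a quadratic expression in $D^2u$, we may commute $\chi$ with finite-range convolutions at this cost, since each commutator is supported near the interface. Using $1-\nu^2=\Delta\sigma\Delta$ and (6), we get
$$\sum_{\ell\in\Omega}\big(r_\ell[u]-r_\ell[\nu u]\big)\approx\langle\chi\mathsf r\sigma X\Delta u,X\Delta u\rangle\approx\big(\sigma(H^a-H^c)\big)[\chi\Delta u].$$
Also $H^c[u]-H^c[\nu u]=(\sigma H^c)[\Delta u]$. Hence, by (15),
$$\begin{aligned}Q[u]-Q[\nu u]&\approx(\sigma H^a)[\chi\Delta u]+(\sigma H^c)[(1-\chi)\Delta u]\\&\succeq\big((1-\nu^2)hH^c\big)[u]+(\sigma h)[\chi\Delta u].\end{aligned}$$
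The factor $\omega^2$ in $h$ lets us rewrite the last term:
$$(\sigma h)[\chi\Delta u]=(c_0\sigma p^2)[D^2(\chi\Delta u)]\approx(c_0\sigma p^2)[\Delta(\chi D^2u)]=(\sigma h)[\chi D^2u].$$

On the other hand, Lemma 8 gives
$$Q[\nu u]\succeq(\nu^2K)[u]+\big(\nu^2(c-C\omega)\big)[\chi D^2u],$$
with $c,C$ independent of $n$. Adding the two estimates,
$$Q[u]\succeq\big((1-\nu^2)hH^c+\nu^2K\big)[u]+\big(\sigma h+\nu^2(c-C\omega)\big)[\chi D^2u].$$
On a neighbourhood of the origin independent of $n$, every summand in both symbols is nonnegative. Outside it, both symbols are nonnegative for large $n$, because $\nu^2\le\epsilon_nh$ and $K\ge-CH^c$. Fixing such an $n$ completes the proof. ∎

*Proof of Theorem 4.* Put $\mathbb V(t)=\nabla^2V(F(t)\mathcal R)$. The coupled Hessian is an affine function of this tensor, and $\gamma_{\rm a}$ is a Lipschitz function of it. Theorem 2 applies to any point symmetric tensor, by taking a quadratic potential.

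For $t_*-\tau\le t<t_*$, let $\lambda=(t_*-t)/\tau$ and define $\widetilde{\mathbb V}$ by
$$\mathbb V(t)=(1-\lambda)\mathbb V(t_*)+\lambda\widetilde{\mathbb V}.$$
Since $\mathbb V$ is $C^1$, we have $\widetilde{\mathbb V}=\mathbb V(t_*-\tau)+o(\tau)$ uniformly in $t$. Fix $\tau$ so small that the atomistic constant of $\widetilde{\mathbb V}$ is at least $\frac34c_*\tau$.

For large $\kappa$ and $w$, Theorem 2 shows that the coupled constant of $\widetilde{\mathbb V}$ is at least $\frac12c_*\tau$. By Proposition 9, that of $\mathbb V(t_*)$ is nonnegative. The convex combination gives $\gamma_{\rm qc}(F(t))\ge\frac12\lambda c_*\tau=\frac12c_*(t_*-t)$. For $t\le t_*-\tau$, the claim follows directly from Theorem 2 once $w$ is large. ∎

## 6. Instability of general local couplings

### 6.1. A necessary condition for stability

All our examples have the form
$$E^a_\ell(y)=\tfrac12W(Dy(\ell))+\tfrac12W(D^-y(\ell))+\tfrac12\Gamma_{\delta y(\ell)}[\delta^2y(\ell)].\tag{16}$$
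Here $D^-y$ is the matrix of backward differences, and $\Gamma_F$ is a quadratic form on second derivatives that depends polynomially on $F$. This potential is point symmetric, and its Cauchy–Born density is $W$.

The last term contributes $\sum_\ell\Gamma_F[\delta^2u(\ell)]$ to the Hessian at $y_F$. Since $\delta_j$ has symbol $i\sin k_j$,
$$\Gamma_F[a\otimes k\otimes k]\ge0\ \text{ for all real }a,k\quad\Longrightarrow\quad\gamma_{\rm a}(F)\ge\lambda_{\min}(W''(F)).\tag{17}$$

We extend quadratic forms to complex arguments as Hermitian forms, and write $z=x_2$. Given a local coupling, define the linear forms
$$\alpha_j(F)[Y]=\nabla V_j((F\rho)_\rho)\cdot(Y[\rho,\rho])_\rho$$
on second derivatives $Y$. Let $\alpha_j'(F)[S,Y]$ be the derivative of $\alpha_j(F)[Y]$ with respect to $F$ in the direction $S$, extended complex bilinearly.

**Lemma 10.** *Suppose that $|F|\le1$ and $\gamma_{\rm ac}(F)\ge0$. Let $U(x)=f(z)e^{ik\cdot x}$, with $k\perp e_2$ and $f\in C_c^\infty(\mathbb R;\mathbb C^m)$. For $L\ge w$,*
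$$\int_{-\infty}^0\Gamma_F[\nabla^2U]\,dz+\sum_{|j|\le w}\operatorname{Re}\alpha_j'(F)\big[\overline{\nabla U},\nabla^2U\big]\Big|_{z=j/L}\ge-C\eta,\tag{18}$$
*where*
$$\eta=\kappa w/L+L^2|W''(F)|.$$
*The constant depends only on $d,m,r_{\rm cut}$ and on bounds for $\Gamma_F$, $k$, $\|f\|_{C^4}$ and the support of $f$.*

*Proof.* Put $u(\ell)=U(\ell/L)$. The Hessian of $E_\ell$ on $u$ depends only on $\ell_2$. Truncate $u$ to a large tangential box and divide by the volume of the box. In the limit, we find that the sum of these site Hessians over one column is nonnegative.

At an interface site, insert
$$D_\rho u=L^{-1}\nabla U\rho+\tfrac12L^{-2}\nabla^2U[\rho,\rho]+O(L^{-3}).$$
By the energy patch test, differentiated twice, the site Hessian is
$$L^{-2}W''(F)[\nabla U]+L^{-3}\operatorname{Re}\alpha_j'(F)[\overline{\nabla U},\nabla^2U]+O(\kappa L^{-4}).$$
Only $O(L)$ sites of the column contribute, so all terms containing $W''$ sum to $O(L^{-1}|W''(F)|)$. The terms containing $\Gamma_F$ form a Riemann sum, equal to
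$$L^{-3}\Big(\int_{-\infty}^0\Gamma_F[\nabla^2U]\,dz+O(w/L)\Big).$$
Multiplying by $L^3$ gives (18). ∎

### 6.2. Optimality of the rate

The first example has a strain gradient term that is invisible in the bulk Hessian but leaves a boundary term. To cancel that term at all strains, the interface energy would have to supply a primitive of a two-form that is not closed. The mechanism is that of a Wess–Zumino term in field theory.

*Proof of Theorem 6(a).* Write $U_{p,ij}=\partial_i\partial_jU_p$, and take
$$W(F)=\tfrac\gamma2|F|^2,\qquad\Gamma_F[\nabla^2U]=F_{12}\,(U_{1,11}U_{2,12}-U_{1,12}U_{2,11}).$$
The form $\Gamma_F$ vanishes on every $a\otimes k\otimes k$. Hence $H^a=\gamma\omega$ and $\gamma_{\rm a}(F)=\gamma$.

Suppose that $\gamma_{\rm ac}(F)\ge0$ for all $|F|\le1$. For $U=f(z)e^{inx_1}$, direct calculation gives
$$\int_{-\infty}^0\Gamma_F[\nabla^2U]\,dz=F_{12}\,n^3\operatorname{Im}(\bar f_1f_2)(0).$$
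Choose $n\in\{1,2,3\}$ and $f(z)=\zeta(z)(a+be^{iz})$, where $a,b\in\mathbb C^2\subset\mathbb C^m$ and $\zeta$ is a fixed cutoff equal to one on $[-1,1]$.

The left side of (18) is a Hermitian form in $(a,b)\in\mathbb C^4$. Its diagonal entries vanish: for a single plane wave in a single component, the integral is zero and $\overline{\nabla U}\otimes\nabla^2U$ is purely imaginary on $|z|\le1$. The form thus has trace zero and eigenvalues at least $-C\eta$. All of its entries are therefore $O(\eta)$.

Define complex-valued $C^1$ functions $\lambda_q,\mu_q,\nu_q$ of $F$ by the polynomial identity
$$\sum_{|j|\le w}e^{ij/L}\alpha_j(F)\big[e_q\otimes(ne_1+e_2)^{\otimes2}\big]=n^2\lambda_q+n\mu_q+\nu_q.$$
Write $\partial_{pi}=\partial/\partial F_{pi}$, and let $\varepsilon_{pq}$ be antisymmetric with $\varepsilon_{12}=1$. The coefficient of $\bar a_pb_q$ in our Hermitian form is
$$\frac i2\Big\{n\,\partial_{p1}(n^2\lambda_q+n\mu_q+\nu_q)-n^2(n\,\partial_{q1}+\partial_{q2})\lambda_p-\varepsilon_{pq}F_{12}n^3\Big\}.$$
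This is $O(\eta)$ for $n=1,2,3$, so the coefficients of $n^3$ and $n^2$ are $O(\eta)$. In particular,
$$\partial_{11}\lambda_2-\partial_{21}\lambda_1=F_{12}+O(\eta),\qquad\partial_{p1}\mu_1-\partial_{12}\lambda_p=O(\eta)\quad(p=1,2).$$

Restrict to the three-dimensional subspace with coordinates $(F_{11},F_{21},F_{12})$. On its closed unit ball we have shown that
$$\operatorname{curl}(\lambda_1,\lambda_2,\mu_1)=(0,0,F_{12})+O(\eta).$$
The flux of a curl through the unit sphere is zero, whereas that of $(0,0,F_{12})$ is $4\pi/3$. Hence $\eta\ge c_1$ for a constant $c_1\in(0,1)$ and every $L\ge w$. Taking $L=2\kappa w/c_1$ gives $\gamma>c(\kappa w)^{-2}$ for a suitable $c>0$. ∎

### 6.3. A single loading path

For $\sigma=\pm1$, let $\mathcal F_\sigma$ consist of the real $f\in C_c^\infty(\mathbb R)$ that equal $\cos z+\sigma\sin z$ near zero. We need two facts about these profiles.

First, each of the integrals
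$$\int_{-\infty}^0f^2,\qquad\int_{-\infty}^0(f')^2,\qquad\int_{-\infty}^0(f'')^2,\qquad\int_{-\infty}^0(f+f'')^2\tag{19}$$
has infimum zero over $\mathcal F_\sigma$. Indeed, the restrictions of these profiles are dense in
$$\{f\in H^2(-\infty,0):f(0)=1,\ f'(0)=\sigma\}.$$
For the first integral, cut off rapidly. For the second, cut off the constant $1$ slowly and correct the slope in a thin layer at zero. For the last two, cut off $1+\sigma z$ and $\cos z+\sigma\sin z$ slowly.

Second, let $U=e_1f(z)e^{ik\cdot x}$ with $f\in\mathcal F_\sigma$ and $k\perp e_2$. The nonzero entries of $\operatorname{Re}(\overline{\nabla U}\otimes\nabla^2U)$ are $\pm k_ik_jff'$ and $f'f''$. Near zero, $ff'=-f'f''=\sigma\cos2z$. Thus, near zero,
$$\operatorname{Re}(\overline{\nabla U}\otimes\nabla^2U)=\sigma\cos(2z)\,\Theta(k\otimes k)\tag{20}$$
for a fixed affine map $\Theta$.

*Proof of Theorem 6(b).* Take $W(F)=F_{11}|F|^2$, $F(t)=(1-t)e_1\otimes e_1$, and
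$$\Gamma[\nabla^2U]=U_{1,13}^2+U_{1,22}^2+U_{2,12}^2+U_{2,23}^2-4U_{1,12}U_{2,23}.$$
This is modelled on the nonnegative quartic of Choi and Lam [1] that is not a sum of squares. By the arithmetic–geometric mean inequality,
$$\Gamma[a\otimes k\otimes k]=a_1^2k_1^2k_3^2+a_1^2k_2^4+a_2^2k_1^2k_2^2+a_2^2k_2^2k_3^2-4a_1a_2k_1k_2^2k_3\ge0.$$
Also $2(1-t)\le W''(F(t))\le6(1-t)$. The claims about $\gamma_{\rm a}$ follow from (17) and from $A=0$ at $t=1$.

Let $f\in\mathcal F_{1}$, $\tilde f\in\mathcal F_{-1}$ and $g\in C_c^\infty(-\infty,0)$ be real. Use the four test functions
$$(fe_1\pm ge_2)\,e^{i(x_1\pm x_3)},\qquad\tilde fe_1\,e^{i\sqrt2x_1},\qquad\tilde fe_1\,e^{i\sqrt2x_3}.$$
For each of the first two, the integral in (18) is
$$\int_{-\infty}^0\big(f^2+(f'')^2+2(g')^2-4f'g'\big)=\int_{-\infty}^0\big((f+f'')^2+2(g'-f')^2\big)-2.$$
For each of the last two, it is $\int_{-\infty}^0(\tilde f'')^2$. The derivatives $g'$ are dense in $L^2(-\infty,0)$. By (19), we can therefore fix $f,g,\tilde f$ so that the four integrals sum to less than $-3$.

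The tensors $k\otimes k$ have the same sum for the two pairs, while $\sigma$ has opposite signs. By (20), the interface terms cancel at every site once $w/L$ is below a fixed constant. If $\gamma_{\rm ac}(F(t))\ge0$, summing (18) over the four functions gives $C\eta\ge3$. Taking $L$ to be a large fixed multiple of $\kappa w$ gives $1-t>c(\kappa w)^{-2}$. ∎

### 6.4. Failure of universal stability

*Proof of Theorem 6(c).* Write $p=F_{11}$ and $q=F_{12}$. Take $W(F)=|F|^{12}$ and
$$\Gamma_F[\nabla^2U]=(p^2+pq)U_{1,11}^2-4pq\,U_{1,11}U_{1,22}+(q^2+pq)U_{1,22}^2.$$
Let $F_1,\dots,F_4$ have $(p,q)=(1,0),(0,1),(1,1),(1,-1)$, with all other entries zero. On $e_1\otimes k\otimes k$, the corresponding forms are
$$k_1^4,\qquad k_2^4,\qquad2(k_1^2-k_2^2)^2,\qquad4k_1^2k_2^2.$$
By (17), $\gamma_{\rm a}(tF_i)>0$ for $t>0$. Suppose that $\gamma_{\rm ac}(tF_i)\ge0$ for all $i$ and all small $t>0$.

For $U=e_1f(z)e^{ix_1}$ with $f\in\mathcal F_\sigma$, the integrals $\mathcal I_i(f)=\int_{-\infty}^0\Gamma_{F_i}[\nabla^2U]\,dz$ are
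$$\int f^2,\qquad\int(f'')^2,\qquad2\int(f+f'')^2,\qquad4\int(f')^2-4\sigma.$$
Their infima are $0,0,0,-4\sigma$. By (20), for small $w/L$ inequality (18) reads
$$t^2\mathcal I_i(f)+\sigma\Lambda_L(tF_i)\ge-C_f\eta,\qquad\Lambda_L(F)=\sum_{|j|\le w}\beta_j(F)\cos(2j/L).\tag{21}$$
The $\beta_j$ are fixed linear combinations of entries of $\alpha_j'$. They do not depend on $f$ or $\sigma$, and they are $C^2$ because $V_j\in C^4$.

Put $\Lambda=\sum_j\beta_j$ and $L=t^{-3}$. Then $\eta=O(t^3)$ and $\Lambda_L-\Lambda=O(t^6)$. Divide (21) by $t^2$, let $t\to0$, minimise over $f$, and use both signs of $\sigma$. This gives
$$\lim_{t\to0}t^{-2}\Lambda(tF_i)=0,\ 0,\ 0,\ 4\qquad(i=1,2,3,4).$$
Since $\Lambda$ is $C^2$, these limits are the values of its quadratic Taylor term. But $F_3=F_1+F_2$ and $F_4=F_1-F_2$, so they violate the parallelogram law. ∎

***Remark.*** Suppose that the interface Hessians depend affinely on $\nabla^2V(F\mathcal R)$, as they do for (2) and for geometric reconstruction schemes. Then the rate $w^{-2}$ is optimal for $m=1$ as well. To see this, use the last example with $W=\frac\gamma2|F|^2$ and $t=\frac12$. Now $\Lambda_L-\Lambda_L(0)$ is exactly a quadratic form, and stability at $F=0$ gives $\Lambda_L(0)=O(\eta)$. Fix nearly minimising profiles in (21). The parallelogram law then forces $\eta\ge c_1>0$, and we conclude as in part (b).

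## Conclusion

The one-dimensional results of [3, 8] extend to all dimensions, all finite-range many-body potentials and all interface geometries, with a loss of $O(w^{-2})$ in the stability constant. At a nondegenerate instability approached transversally, the critical strain suffers no loss. In general a loss is unavoidable for smooth local couplings, and for vector-valued deformations its order is exactly $w^{-2}$.

As in [3], our analysis concerns homogeneous states and a fully resolved continuum region. Defects and multilattices are not treated. The potentials of Section 6 are designed as counterexamples and are not fitted to materials. For scalar deformations, we have determined the optimal rate only among couplings whose Hessians depend affinely on that of the potential.

## Appendix. Proof of Lemma 8

If $A$ is positive definite, let $\Pi$ be the identity and set $\varrho=0$. Otherwise, put
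$$d_s=a_0\cdot A_4^s(k_0)a_0,\qquad\varrho=\max(0,d_c-d_a/2).$$
Definition 3 gives $d_a>0$. In both cases, Plancherel's theorem gives
$$H^c[f]\ge c\int|\Pi\nabla f|^2.\tag{22}$$

*A local inequality.* Fix a simplex $T_0$ of the triangulation, and let $\nabla_0f(\ell)$ be the gradient of $f$ on $\ell+T_0$. Consider lattice functions on a fixed large cube about $\ell$, modulo affine functions. On this finite-dimensional space, let $\mathcal P[f]$ be the sum of $|D\Pi\nabla_0f(\ell)|^2$ and the squares of all third differences within the cube.

If $\mathcal P[f]=0$, then $f$ is quadratic and $\Pi\partial_j\nabla f=0$ for all $j$. When $\Pi$ is the identity, $f$ is affine. Otherwise, symmetry of second derivatives shows that $f$ is, modulo affine functions, a multiple of $f_0=\frac12a_0(k_0\cdot x)^2$.

On a plane wave $a_0e^{itk_0\cdot x}$, the form $r_\ell$ takes the value $a_0\cdot(H^a-H^c)(tk_0)a_0$. Dividing by $t^4$ and letting $t\to0$ gives $r_\ell[f_0]=d_a-d_c$. Hence
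$$r_\ell[f_0]+\varrho|D^2f_0|^2\ge d_a/2>0.$$

A quadratic form that is positive definite on the kernel of $\mathcal P$ becomes positive definite after adding a large multiple of $\mathcal P$. Therefore
$$r_\ell[f]+\varrho|D^2f(\ell)|^2+C\mathcal P[f]\ge c|D^2f(\ell)|^2.$$
By (22) applied to each $D_jf$, we have $\|D\Pi\nabla_0f\|^2\le C(\omega H^c)[f]$. Summing over $\Omega$ gives the inequality of the lemma with
$$K=(1-C_1\omega)H^c-\varrho\,\omega^2.$$

*The bounds on $K$.* They are immediate if $\varrho=0$. Suppose that $\varrho>0$, so that $d_c>\varrho$. For unit vectors $a$ and $k$,
$$a\cdot K(tk)a=t^2\big(1-C_1\omega(tk)\big)\,a\cdot A(k)a+t^4\big(a\cdot A_4^c(k)a-\varrho\big)+O(t^6).$$
The coefficient $a\cdot A_4^c(k)a-\varrho$ is positive near $(\pm a_0,\pm k_0)$, and $a\cdot A(k)a$ is bounded away from zero elsewhere. Thus $K\ge0$ near the origin.

Finally, $k_0$ is not normal to a face of the triangulation. If it were, the interpolant of $a_0e^{itk_0\cdot x}$ would have its gradient parallel to $a_0\otimes k_0$ on every simplex. Its continuum energy would vanish, giving $d_c=0$.

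The jump of $\nabla f$ across a face with normal $n$ has the form $a\otimes n$. There are finitely many normals and none is parallel to $k_0$, so $|a\otimes n|\le C|\Pi(a\otimes n)|$. Second differences are bounded by the nearby jumps, and (22) gives $\|D^2f\|^2\le CH^c[f]$. Hence $\omega^2\le CH^c$, and $K\ge-CH^c$. ∎

## References

1. M.-D. Choi and T.-Y. Lam, *Extremal positive semidefinite forms*, Math. Ann. 231 (1977).
2. H. Cycon, R. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*, Springer, 1987.
3. M. Dobson, M. Luskin and C. Ortner, *Accuracy of quasicontinuum approximations near instabilities*, arXiv:0905.2914.
4. T. Hudson and C. Ortner, *On the stability of Bravais lattices and their Cauchy–Born approximations*, ESAIM Math. Model. Numer. Anal. 46 (2012).
5. X. H. Li and M. Luskin, *A generalized quasi-nonlocal atomistic-to-continuum coupling method with finite range interaction*, arXiv:1007.2336.
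6. X. H. Li, C. Ortner, A. V. Shapeev and B. Van Koten, *Analysis of blended atomistic/continuum hybrid methods*, arXiv:1404.4878.
7. C. Makridakis, D. Mitsoudis and P. Rosakis, *On atomistic-to-continuum couplings without ghost forces in three dimensions*, arXiv:1211.7158.
8. C. Ortner, A. V. Shapeev and L. Zhang, *(In-)stability and stabilisation of QNL-type atomistic-to-continuum coupling methods*, arXiv:1308.3894.
9. C. Ortner and L. Zhang, *Construction and sharp consistency estimates for atomistic/continuum coupling methods with general interfaces: a 2D model problem*, arXiv:1110.0168.
10. C. Ortner and L. Zhang, *Energy-based atomistic-to-continuum coupling without ghost forces*, arXiv:1312.6814.
11. C. Ortner and L. Zhang, *Atomistic/continuum blending with ghost force correction*, arXiv:1407.0053.
12. A. V. Shapeev, *Consistent energy-based atomistic/continuum coupling for two-body potentials*, arXiv:1010.0512 (one and two dimensions) and arXiv:1108.2991 (three dimensions).
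13. B. Van Koten and M. Luskin, *Analysis of energy-based blended quasicontinuum approximations*, arXiv:1008.2138.
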